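\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\def\R{\mathbb{R}}
\def\emb{\mathrm{emb}}

\title{Gaps in mod 2 homology and Hirsch's Euclidean embedding problem for stably parallelizable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that a gap in mod 2 homology can replace connectivity in the classical theorems that produce an embedding from an immersion. Within Haefliger's metastable range, a closed connected $n$-manifold that immerses in $\R^{2n-d}$, and has no mod 2 homology in degrees $m<i\le d/2$, embeds in $\R^{2n-d+2m+1}$. The fundamental group is arbitrary. As a consequence, the bound $3n/2$ proposed by Hirsch is established, up to an additive constant of 3, for three classes of stably parallelizable manifolds with no connectivity hypothesis. One of them consists of all those with at most seven nonzero mod 2 homology groups. Hirsch's problem for arbitrary stably parallelizable manifolds is not settled here.
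\end{abstract}

\section{Main results}\label{main}

Recall that a manifold is stably parallelizable if its tangent bundle becomes trivial after adding a trivial line bundle. Such an $n$-manifold immerses in $\R^{n+1}$ (\cite{Hirsch}). Hirsch's problem asks whether it embeds in Euclidean space of dimension about $3n/2$ (see \cite{DeSapio,Gitler}).

Throughout the paper $M$ is a closed connected smooth $n$-manifold, and homology is taken with coefficients in $\mathbb{F}_2$. For a map $f\colon K\to M$, $H_*(f)$ denotes the homology of the mapping cylinder relative to $K$.

\begin{definition}
The embedding dimension $\emb(M)$ is the least $N$ such that $M$ embeds smoothly in $\R^N$. The metastable bound is
$$\mu(n)=\lceil 3(n+1)/2\rceil=\lfloor 3n/2\rfloor+2.$$
\end{definition}

The following two results are proved in Section~\ref{proofs}.

\begin{theorem}\label{gap}
Suppose that $M$ immerses in $\R^{2n-d}$, and let $1\le q\le m+1$. If $\widetilde H_i(M)=0$ for every $i\le d/2$ outside the interval $q\le i\le m$, then
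$$\emb(M)\le\max\{\,2n-d+2m-q+2,\ \mu(n)\,\}.$$
\end{theorem}

For $q=1$ nothing is assumed in degrees up to $m$, and the embedding costs $2m+1$ dimensions more than the immersion.

\begin{theorem}\label{model}
Suppose that $M$ immerses in $\R^{2n-d}$. Let $K$ be a compact polyhedron that embeds in $\R^L$, and let $f\colon K\to M$ be a map with $H_i(f)=0$ for $i\le d/2$. Then
$$\emb(M)\le\max\{\,2n-d+L+1,\ \mu(n)\,\}.$$
\end{theorem}

The applications to Hirsch's problem are derived in Section~\ref{pi}.

\begin{theorem}\label{quant}
Let $M$ be stably parallelizable.
\begin{enumerate}
\item If $H_i(M)=0$ for $g$ consecutive values of $i$ in the range $1\le i\le n/2-1$, then $\emb(M)\le\max\{2n-2g,\mu(n)\}$.
\item Suppose that the reduced homology of $M$ in degrees below $n/2$ is concentrated in two intervals $[q,q']$ and $[p,p']$, where $1\le q\le q'<p\le p'<n/2$. Then
$$\emb(M)\le\lfloor 3n/2\rfloor+(q'-q)+(p'-p)+3.$$
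\end{enumerate}
\end{theorem}

\begin{theorem}\label{hirsch}
A stably parallelizable $M$ embeds in $\R^{\lfloor 3n/2\rfloor+3}$ in each of the following cases:
\begin{itemize}
\item[{\rm(a)}] $H_i(M)=0$ for at least $(n-6)/4$ consecutive values of $i$ in the range $1\le i\le n/2-1$;
\item[{\rm(b)}] at most seven of the groups $H_i(M)$ are nonzero, whatever their ranks;
\item[{\rm(c)}] the Hurewicz map $\pi_i(M)\to H_i(M)$ is onto for $\lfloor n/4\rfloor\le i<n/2$.
\end{itemize}
\end{theorem}

Theorem~\ref{hirsch} extends the theorem of De Sapio~\cite{DeSapio}, who obtained Hirsch's bound, up to a small additive constant, for stably parallelizable manifolds that are about $n/4$-connected. That is the case of~(a) in which $M$ is simply connected, the gap starts in degree 1, and the gap is integral. Theorem~\ref{quant}(1) says that a mod 2 gap is worth the same $2g$ dimensions wherever it lies below the middle.

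\begin{remark}\label{limits}
These results do not settle Hirsch's problem in general. For an arbitrary stably parallelizable $M$ one can take $K$ in Theorem~\ref{model} to be a skeleton of dimension about $n/2$. General position then gives only $L\approx n$, which does not improve on Whitney's bound $2n$.
\end{remark}

\section{Immersions, embeddings, and the Euler class}\label{context}

An immersion in low codimension does not by itself give an embedding in low codimension. Hsiang and Szczarba~\cite{HS} constructed, for every $k$, parallelizable manifolds that do not embed in codimension $k$. The classical positive results rely on connectivity. Besides~\cite{DeSapio}, the closest to Theorem~\ref{gap} are those of Haefliger--Hirsch~\cite{HH} and Rigdon--Williams~\cite{RW}, which pass from immersions of highly connected manifolds to embeddings. Related compression theorems in the Poincar\'e category are due to Klein~\cite{Klein}. Rees~\cite{Rees} showed, for mod 2 homology spheres, that odd torsion plays no role in the metastable range. All of these correspond to $m=0$ in Theorem~\ref{gap}; the new case is $m>0$.

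Two published theorems reduce the problem to stable homotopy theory. Let $G=\mathbb{Z}/2$ with sign representation $\sigma$. Write $S(N\sigma)$ and $S^{N\sigma}$ for the unit sphere and the one-point compactification of $N\sigma$. For a space $X$, let $G$ act on $X^2=X\times X$ by switching factors. Denote the diagonal by $\Delta$ and its complement by $F(X,2)$.

\begin{theorem}[Haefliger~\cite{Haefliger}]\label{haef}
If $N\ge\mu(n)$ and there is a $G$-map $F(M,2)\to S(N\sigma)$, then $M$ embeds smoothly in $\R^N$.
\end{theorem}

For a real vector bundle $\xi$ over a finite complex $Y$, the stable cohomotopy Euler class $\chi(\xi)\in\pi^0(Y^{-\xi})$ is the composite $Y^{-\xi}\to Y_+\to S^0$, where the first map is induced by the zero section. It vanishes if $\xi$ has a nowhere zero section.

\begin{theorem}[{\cite[Section~2]{Crabb}, \cite[Part~II, Section~4]{CJ}}]\label{crabb}
If $\xi$ has rank $N$, $\dim Y\le 2N-3$, and $\chi(\xi)=0$, then $\xi$ has a nowhere zero section.
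\end{theorem}

Let $W\subset M^2$ be the complement of an invariant open tubular neighborhood of $\Delta$. It is a compact free $G$-manifold and an equivariant deformation retract of $F(M,2)$. Its boundary is the unit tangent sphere bundle of $M$, with the antipodal action on fibers. Put $\overline W=W/G$, and let $\zeta$ be the line bundle associated to $W\to\overline W$. Unit sections of $N\zeta$ correspond to $G$-maps $W\to S(N\sigma)$. Since $N\ge\mu(n)$ implies $2n\le 2N-3$, the two theorems give
\begin{equation}\label{criterion}
N\ge\mu(n)\ \text{ and }\ \chi(N\zeta)=0\quad\Longrightarrow\quad\emb(M)\le N.
\end{equation}

Here is the idea of the proofs. An immersion in $\R^{2n-d}$ has a closed $d$-manifold of double points in $M^2$. Cellular approximation only moves it into the square of the $d$-skeleton of $M$. After one more ambient dimension is added, however, its bordism class comes from the square of the $\lfloor d/2\rfloor$-skeleton. A gap makes that skeleton homologically much smaller, and the remaining obstruction then dies after few further dimensions.

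Section~\ref{bordism} sets up the bordism groups and their vanishing properties. Section~\ref{proofs} carries out the argument just described, and Section~\ref{pi} specializes it to stably parallelizable manifolds.

\section{Equivariant bordism over $M\times M$}\label{bordism}

The groups used here are the normal bordism groups familiar from metastable embedding theory (see Dax~\cite{Dax}). Only their description by Thom spectra is needed.

Let $\tau$ be the tangent bundle of $M^2$, regarded as a $G$-vector bundle. Fix a $G$-vector bundle $\nu$ and a representation $V$ with $\tau\oplus\nu\cong M^2\times V$. A \emph{pair over $M^2$} is a finite $G$-CW pair $(A,B)$ with a $G$-map $A\to M^2$. For such a pair, and for $\ell\le 2n$, set
$$T(A,B)=\Sigma^{-V}\bigl(A^{\nu}/B^{\nu}\bigr),\qquad
\Omega_\ell(A,B)=\pi_0\Bigl(\bigl(S^{(2n-\ell)\sigma}\wedge T(A,B)\bigr)_{hG}\Bigr).$$
An empty $B$ is omitted from the notation. The Thom isomorphism reads
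\begin{equation}\label{thom}
H_i\bigl(S^{(2n-\ell)\sigma}\wedge T(A,B)\bigr)\cong H_{i+\ell}(A,B).
\end{equation}
The groups $\Omega_\ell$ satisfy homotopy invariance and excision, and the sequence
\begin{equation}\label{exact}
\Omega_\ell(B)\to\Omega_\ell(A)\to\Omega_\ell(A,B)
\end{equation}
is exact. The inclusion $a\colon S^0\to S^\sigma$ induces natural homomorphisms
$$a\colon\Omega_\ell(A,B)\to\Omega_{\ell-1}(A,B).$$

\begin{lemma}\label{vanishing}
Let $(A,B)$ be a pair over $M^2$.
\begin{enumerate}
\item The image of $a$ consists of $2$-primary torsion elements.
\item If $H_i(A,B)=0$ for $i\le\ell$, then $\Omega_\ell(A,B)_{(2)}=0$.
\item If there is a $G$-map $A-B\to S(L\sigma)$, then $a^L=0$ on $\Omega_*(A,B)$.
\item If $G$ acts freely on $A-B$ and $H_*(A,B)$ is concentrated in degrees $c\le i\le c'$, then $a^{c'-c+1}=0$ on $\Omega_*(A,B)_{(2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
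For any $G$-spectrum $E$, the cofiber sequence $G_+\to S^0\to S^\sigma$ yields an exact sequence
$$\pi_0(E)\to\pi_0(E_{hG})\xrightarrow{\ a\ }\pi_0\bigl((S^\sigma\wedge E)_{hG}\bigr).$$
After inverting 2, the middle group is the group of coinvariants of the first, so the first map becomes surjective. This proves~(1).

Parts (2) and (4) use the following observation:
\begin{equation}\label{conn}
\text{if $E$ is a finite $G$-spectrum with $H_i(E)=0$ for $i\le0$, then $\pi_0(E_{hG})_{(2)}=0$.}
\end{equation}
Indeed, the integral homology groups of $E$ in degrees $\le 0$ are then finite of odd order, so $E_{(2)}$ is 0-connected by the Hurewicz theorem. Homotopy orbits preserve connectivity and commute with localization. Part~(2) follows from~(\ref{conn}) and~(\ref{thom}).

For (3), put $Y=A^\nu/B^\nu$. Composing the bundle projection with the given map produces a $G$-map $s\colon Y-\{*\}\to S(L\sigma)$. Define
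$$Y\times[0,\infty]\to S^{L\sigma}\wedge Y,\qquad (y,t)\mapsto t\,s(y)\wedge y,\qquad(*,t)\mapsto *.$$
This is continuous at the points $(*,t)$ because $S^{L\sigma}$ is compact. It is an equivariant pointed homotopy from $a^L\wedge 1_Y$ to the constant map.

For (4), put $L=c'-c+1$ and $T=T(A,B)$, and let $DT$ be the equivariant Spanier--Whitehead dual of $T$. Since the action on $A-B$ is free, $T$ is built from finitely many free $G$-cells. The same is therefore true of
$$E=DT\wedge S^{L\sigma}\wedge T.$$
The group of stable $G$-maps $T\to S^{L\sigma}\wedge T$ is $\pi_0^G(E)$. As $E$ is free, the Adams isomorphism~\cite[II.7]{LMS} identifies this group with $\pi_0(E_{hG})$. The homology of $T$ vanishes below degree $c-2n$, and that of $DT$ vanishes below degree $2n-c'$. Hence the homology of $E$ vanishes below degree $L+c-c'=1$. By~(\ref{conn}), the stable $G$-map $a^L\wedge1_T$ has odd order, and (4) follows.
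\end{proof}

The next result places the Euler class in these groups.

\begin{proposition}\label{euler}
There are classes $e_\ell\in\Omega_\ell(M^2,\Delta)$, for $\ell\le 2n$, with the following properties:
\begin{enumerate}
\item $a\,e_\ell=e_{\ell-1}$.
\item For $N\ge1$, $\chi(N\zeta)=0$ if and only if $e_{2n-N}$ vanishes after localization at $2$.
\item If $M$ immerses in $\R^{2n-d}$, then $e_d$ lies in the image of $\Omega_d(M^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\ell=2n-N$. Excision identifies $\Omega_\ell(M^2,\Delta)$ with $\Omega_\ell(W,\partial W)$. Because $G$ acts freely on $W$, the homotopy orbit spectra defining $\Omega_\ell(W,\partial W)$ and $\Omega_\ell(W)$ are the Thom spectra
$$(\overline W,\partial\overline W)^{N\zeta-T\overline W}\qquad\text{and}\qquad\overline W^{\,N\zeta-T\overline W}.$$
By Atiyah duality~\cite{Atiyah}, their duals are $\overline W^{\,-N\zeta}$ and $(\overline W,\partial\overline W)^{-N\zeta}$ respectively. Thus $\Omega_\ell(W)\to\Omega_\ell(W,\partial W)$ is identified with the first map in the exact sequence
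\begin{equation}\label{dual}
\pi^0\bigl((\overline W,\partial\overline W)^{-N\zeta}\bigr)\to\pi^0\bigl(\overline W^{\,-N\zeta}\bigr)\to\pi^0\bigl((\partial\overline W)^{-N\zeta}\bigr).
\end{equation}
Let $e_\ell$ correspond to $\chi(N\zeta)$. The dual of $\chi(N\zeta)$ is the composite
$$S^0\to(\overline W,\partial\overline W)^{-T\overline W}\to(\overline W,\partial\overline W)^{N\zeta-T\overline W}$$
of the fundamental class and the zero section. Hence $e_\ell=a^Ne_{2n}$, which gives~(1). For $N\ge1$ this class is 2-primary torsion by Lemma~\ref{vanishing}(1), which gives~(2).

Finally, the normalized differential of an immersion in $\R^N$, $N=2n-d$, is a $G$-map $\partial W\to S(N\sigma)$. So $\chi(N\zeta)$ restricts to zero on $\partial\overline W$. By~(\ref{dual}), $e_d$ comes from $\Omega_d(W)$, and therefore from $\Omega_d(M^2)$.
\end{proof}

\section{Proofs of Theorems~\ref{gap} and~\ref{model}}\label{proofs}

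In this section all the groups $\Omega_\ell$ are localized at 2.

For a finite simplicial complex $X$, order the vertices and give $X^2$ the standard product triangulation. The action of $G$ is simplicial, the diagonal is a subcomplex, and the remaining simplices are permuted freely. Products of subcomplexes are subcomplexes. So all the pairs below are finite $G$-CW pairs.

The main step uses the three-stage filtration of the square of a pair, whose middle layer is induced from the trivial group. The same filtration is used to show that $X\mapsto(X\wedge X)^{tG}$ is exact; compare~\cite[Section~III.1]{NS}.

\begin{proposition}\label{half}
Suppose that $M$ immerses in $\R^{2n-d}$. Let $K$ be a finite simplicial complex, and let $f\colon K\to M$ be a simplicial map, for some triangulation of $M$, with $H_i(f)=0$ for $i\le d/2$. Then $e_{d-1}$ lies in the image of
$$(f\times f)_*\colon\Omega_{d-1}(K^2,\Delta)\to\Omega_{d-1}(M^2,\Delta).$$
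\end{proposition}

\begin{proof}
Let $X\supset K$ be the simplicial mapping cylinder of $f$. The projection $X\to M$ is a homotopy equivalence extending $f$. Its square is a $G$-homotopy equivalence, so $\Omega_*(X^2)\cong\Omega_*(M^2)$. By Proposition~\ref{euler}(3), $e_d$ is the image of a class $z\in\Omega_d(X^2)$. Consider the invariant subcomplexes
$$K^2\ \subset\ A=(X\times K)\cup(K\times X)\ \subset\ X^2.$$

The K\"unneth formula gives $H_*(X^2,A)\cong H_*(X,K)\otimes H_*(X,K)$. Each factor is concentrated in degrees greater than $d/2$, so $H_i(X^2,A)=0$ for $i\le d$. Thus $\Omega_d(X^2,A)=0$ by Lemma~\ref{vanishing}(2), and by~(\ref{exact}) $z$ is the image of a class $z'\in\Omega_d(A)$.

Next, $A-K^2$ is the disjoint union of the two open subsets $(X-K)\times K$ and $K\times(X-K)$, and $G$ interchanges them. This defines a $G$-map $A-K^2\to S(\sigma)$. By Lemma~\ref{vanishing}(3), $az'$ maps to zero in $\Omega_{d-1}(A,K^2)$. Hence $az'$ is the image of a class $z''\in\Omega_{d-1}(K^2)$.

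The image of $z''$ in $\Omega_{d-1}(M^2,\Delta)$ is $a\,e_d=e_{d-1}$. Since $f\times f$ preserves diagonals, the map $\Omega_{d-1}(K^2)\to\Omega_{d-1}(M^2,\Delta)$ factors through $\Omega_{d-1}(K^2,\Delta)$.
\end{proof}

Suppose, in the situation of Proposition~\ref{half}, that $a^L=0$ on $\Omega_*(K^2,\Delta)$. Then $e_{d-1-L}=a^Le_{d-1}=0$. By Proposition~\ref{euler}, $\chi(N\zeta)=0$ for all $N\ge 2n-d+L+1$. In view of~(\ref{criterion}),
\begin{equation}\label{conclusion}
a^L=0\ \text{ on }\ \Omega_*(K^2,\Delta)\quad\Longrightarrow\quad\emb(M)\le\max\{2n-d+L+1,\mu(n)\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{model}]
Replace $f$ by a simplicial approximation. An embedding $j\colon K\to\R^L$ gives the $G$-map
$$F(K,2)\to S(L\sigma),\qquad(x,y)\mapsto\frac{j(x)-j(y)}{\|j(x)-j(y)\|}.$$
Apply Lemma~\ref{vanishing}(3) and~(\ref{conclusion}).
\end{proof}

Theorem~\ref{gap} requires a subcomplex that carries exactly the homology below the gap.

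\begin{lemma}\label{skeleton}
For every $m\ge0$, a triangulation of $M$ has a connected subcomplex $K_m$ of dimension at most $m+1$ such that $H_i(K_m)\to H_i(M)$ is an isomorphism for $i\le m$, and $H_i(K_m)=0$ for $i>m$.
\end{lemma}

\begin{proof}
Add to the $m$-skeleton a set of $(m+1)$-simplices whose mod 2 boundaries form a basis of the space of $m$-boundaries of $M$. The resulting complex has the same cycles and boundaries as $M$ in degrees $\le m$, and has no nonzero $(m+1)$-cycle. It is connected because $H_0(K_m)\cong H_0(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Take $K=K_m$, and let $f$ be the inclusion. The group $H_i(M,K)$ is zero for $i\le m$, and is isomorphic to $H_i(M)$ for $i>m$. By hypothesis it therefore vanishes for $i\le d/2$, so Proposition~\ref{half} applies.

Suppose first that $\widetilde H_i(M)\ne0$ for some $i\le d/2$. Then $q\le d/2$, so the hypothesis gives $\widetilde H_i(M)=0$ for all $i<q$. Thus $\widetilde H_*(K)$ is concentrated in degrees $q\le i\le m$. The diagonal $K\to K^2$ is split injective in homology, and it is an isomorphism on $H_0$. Hence its cokernel $H_*(K^2,\Delta)$ is concentrated in degrees $q\le i\le2m$. By Lemma~\ref{vanishing}(4), the hypothesis of~(\ref{conclusion}) holds with $L=2m-q+1$, which is the required bound.

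Otherwise $\widetilde H_i(M)=0$ for all $i\le d/2$, and Proposition~\ref{half} applies with $K$ a point. Then $\Omega_*(K^2,\Delta)=0$, so~(\ref{conclusion}) holds with $L=0$. This suffices, since $2m-q+1\ge0$.
\end{proof}

\section{Stably parallelizable manifolds}\label{pi}

Now let $M$ be stably parallelizable, so that it immerses in $\R^{2n-d}$ for every $d\le n-1$. The freedom to choose $d$ is what allows a gap to be used wherever it occurs.

\begin{proof}[Proof of Theorem~\ref{quant}]
For (1), the case $g=0$ is Whitney's theorem~\cite{Whitney}. Otherwise let the gap be $m<i\le m+g$, and take $d=2(m+g)+1\le n-1$. Theorem~\ref{gap} with $q=1$ gives the bound $2n-d+2m+1=2n-2g$.

For (2), apply Theorem~\ref{gap} twice, with the given $q$. The choice $m=q'$ and $d=2p-1$ uses the gap between the two intervals, and gives the bound
$$N_1=2n-2p+2q'-q+3.$$
The choice $m=p'$ and $d=n-1$ uses the gap above the second interval, and gives
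$$N_2=n+2p'-q+3.$$
Since
$$N_1+N_2=3n+2(q'-q)+2(p'-p)+6,$$
the smaller of the two integers is at most $\lfloor3n/2\rfloor+(q'-q)+(p'-p)+3$. This number exceeds $\mu(n)$, so it bounds $\emb(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hirsch}]
For $n\le6$ one has $\lfloor3n/2\rfloor+3\ge2n$, and Whitney's theorem applies. Assume $n\ge7$.

In case (a), $g\ge(n-6)/4$ implies $2n-2g\le 3n/2+3$. The result follows from Theorem~\ref{quant}(1).

In case (b), mod 2 Poincar\'e duality shows that the set of degrees with nonzero homology is symmetric about $n/2$. It contains $0$ and $n$, so at most two of its elements lie in the range $0<i<n/2$. Choose integers $1\le q<p<n/2$ that include them, and apply Theorem~\ref{quant}(2) with $q'=q$ and $p'=p$.

In case (c), put $m=\lfloor n/4\rfloor-1$ and $L=\lfloor n/2\rfloor+1$. The complex $K_m$ of Lemma~\ref{skeleton} has dimension at most $\lfloor n/4\rfloor$, so it embeds in $\R^L$ by general position. For each $i$ with $m<i<n/2$, choose maps $S^i\to M$ representing a basis of $H_i(M)$. Each of these spheres also embeds in $\R^L$.

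Place polyhedral copies of $K_m$ and of the spheres in disjoint parallel slabs of $\R^L$, ordered from left to right. Join a rightmost point of each piece to a leftmost point of the next by a segment. The resulting polyhedron $K\subset\R^L$ is homotopy equivalent to the wedge of $K_m$ and the spheres. Since $M$ is connected, the inclusion of $K_m$ and the chosen maps extend to a map $f\colon K\to M$.

By construction $f$ is a homology isomorphism in degrees below $n/2$, so $H_i(f)=0$ for $i\le(n-1)/2$. Theorem~\ref{model} with $d=n-1$ gives
$$\emb(M)\le n+L+2=\lfloor3n/2\rfloor+3.\qedhere$$
\end{proof}

\begin{examples}
Theorem~\ref{hirsch}(b) applies to every stably parallelizable $M$ that has a Morse function with at most seven distinct indices, with any number of critical points. It also applies to every stably parallelizable total space of a sphere bundle over a sphere.

More generally, let a stably parallelizable $M$ fiber over an arbitrary closed $w$-manifold, with a fiber that has the mod 2 homology of $S^b\times S^c$, where $1\le w<b<c-w$. By the Serre spectral sequence, the reduced homology of $M$ below the middle lies in the intervals $[1,w]$ and $[b,b+w]$. Theorem~\ref{quant}(2) gives $\emb(M)\le\lfloor3n/2\rfloor+2w+2$, regardless of the fundamental group of the base and of the monodromy.
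\end{examples}

\begin{thebibliography}{99}

\bibitem{Atiyah}
M.~F.~Atiyah, ``Thom complexes'', {\em Proc. London Math. Soc. (3)} {\bf 11} (1961) 291--310.

\bibitem{Crabb}
M.~C.~Crabb, {\em $\mathbb{Z}/2$-Homotopy Theory}, London Math. Soc. Lecture Note Series 44, Cambridge University Press, 1980.

\bibitem{CJ}
M.~C.~Crabb and I.~M.~James, {\em Fibrewise Homotopy Theory}, Springer, London, 1998.

\bibitem{Dax}
J.-P.~Dax, ``\'Etude homotopique des espaces de plongements'', {\em Ann. Sci. \'Ecole Norm. Sup. (4)} {\bf 5} (1972) 303--377.

\bibitem{DeSapio}
R.~De Sapio, ``Embedding $\pi$-manifolds'', {\em Ann. of Math. (2)} {\bf 82} (1965) 213--224.

\bibitem{Gitler}
S.~Gitler, ``Immersion and embedding of manifolds'', {\em Proc. Sympos. Pure Math.} {\bf 22}, Amer. Math. Soc. (1971) 87--96.

\bibitem{Haefliger}
A.~Haefliger, ``Plongements diff\'erentiables dans le domaine stable'', {\em Comment. Math. Helv.} {\bf 37} (1962/63) 155--176.

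\bibitem{HH}
A.~Haefliger and M.~W.~Hirsch, ``On the existence and classification of differentiable embeddings'', {\em Topology} {\bf 2} (1963) 129--135.

\bibitem{Hirsch}
M.~W.~Hirsch, ``Immersions of manifolds'', {\em Trans. Amer. Math. Soc.} {\bf 93} (1959) 242--276.

\bibitem{HS}
W.~C.~Hsiang and R.~H.~Szczarba, ``On the embeddability and nonembeddability of certain parallelizable manifolds'', {\em Bull. Amer. Math. Soc.} {\bf 69} (1963) 534--536.

\bibitem{Klein}
J.~R.~Klein, ``Embedding, compression and fiberwise homotopy theory'', {\em Algebr. Geom. Topol.} {\bf 2} (2002) 311--336.

\bibitem{LMS}
L.~G.~Lewis, J.~P.~May, and M.~Steinberger, {\em Equivariant Stable Homotopy Theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{NS}
T.~Nikolaus and P.~Scholze, ``On topological cyclic homology'', {\em Acta Math.} {\bf 221} (2018) 203--409.

\bibitem{Rees}
E.~Rees, ``Embedding odd torsion manifolds'', {\em Bull. London Math. Soc.} {\bf 3} (1971) 356--362.

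\bibitem{RW}
R.~Rigdon and B.~Williams, ``Embeddings and immersions of manifolds'', in {\em Geometric Applications of Homotopy Theory I}, Lecture Notes in Math. 657, Springer (1978) 423--454.

\bibitem{Whitney}
H.~Whitney, ``The self-intersections of a smooth $n$-manifold in $2n$-space'', {\em Ann. of Math. (2)} {\bf 45} (1944) 220--246.

\end{thebibliography}
\end{document}
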